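\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cm}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\title{Integrality of Singular Moduli with respect to\\ Multiplicative Groups and Isogeny Classes}
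\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habegger \cite{Hab} proved that, for a fixed algebraic number $\alpha$, the difference $j-\alpha$ is a unit for only finitely many singular moduli $j$. Schmid \cite{Sch1} gave an explicit bound for the discriminant of $j$, which grows with the height and the degree of $\alpha$. We replace units by $S$--units and let $\alpha$ move in an infinite set. If this set is an isogeny class without complex multiplication, then only finitely many pairs $(j,\alpha)$ occur. The same holds for a finitely generated multiplicative group and discriminants prime to $3$. All bounds are effective.
\end{abstract}

\section{Introduction}

The $j$--invariant of an elliptic curve with complex multiplication is called a singular modulus. Its discriminant $\Delta$ is the discriminant of the endomorphism ring of the curve. The singular moduli of discriminant $\Delta$ are algebraic integers. They form a single Galois orbit $\ZZ(\Delta)$, whose length is the class number $\cm(\Delta)$.

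Answering a question of Masser, Habegger \cite{Hab} showed that $j-\alpha$ is a unit for only finitely many singular moduli $j$ when $\alpha\in\bar\Q$ is fixed. Bilu, Habegger and K\"uhne \cite{BHK} excluded all solutions for $\alpha=0$, and Li \cite{Li} did so for every singular modulus $\alpha$. When $\alpha$ is not a singular modulus, Schmid \cite{Sch1} bounded $|\Delta|$ explicitly in terms of $\alpha$. In \cite{Sch2} he exchanged the roles, fixing $j$ and letting $\alpha$ run through an isogeny class.

Let $S$ be a finite set of primes. An algebraic number is an $S$--unit if it is a unit at every finite place not above $S$. Herrero, Menares and Rivera-Letelier \cite{HMR} proved, ineffectively, that $j-\alpha$ is an $S$--unit only finitely often when $\alpha$ is a fixed singular modulus. Campagna \cite{Cam} obtained effective bounds for special sets $S$. For other fixed $\alpha$, the result of \cite{HMR} is conditional on a conjecture about $p$--adic approximation by singular moduli.

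Our aim is a bound for $\Delta$ that stays the same while $\alpha$ runs through a set of unbounded height.

\begin{theorem}\label{thm:main}
Let $S$ be a finite set of primes and let $\A\subseteq\bar\Q$ be either
\begin{enumerate}
\item a finitely generated subgroup of $\bar\Q^\times$, or
\item the set of $j$--invariants of all curves isogenous to a given elliptic curve over $\bar\Q$ without complex multiplication.
\end{enumerate}
Let $\alpha\in\A$ and let $j$ be a singular modulus of discriminant $\Delta$. In case (i) assume $3\nmid\Delta$. If $j-\alpha$ is an $S$--unit, then $|\Delta|$ and the degree and height of $\alpha$ are bounded by an effectively computable constant that depends only on $S$ and $\A$. In particular there are only finitely many such pairs $(j,\alpha)$.
\end{theorem}

For example, only finitely many singular moduli of discriminant prime to $3$ have the form $2^a5^b+u$ with $a,b\in\Z$ and $u$ an $S$--unit of $\bar\Q$. Case (ii) contains the finiteness theorems of both \cite{Sch1} and \cite{Sch2} and extends them to $S$--units.

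We do not reach the strongest statement one might hope for, in which $\A$ is a whole number field and only $\Delta$ is to be bounded. Nor can we remove the condition $3\nmid\Delta$ in (i), although we expect that only $j=0$ has to be excluded. In these situations we prove that a solution with large $|\Delta|$ needs an $\alpha$ whose logarithmic height is at least a fixed power of $|\Delta|$; see Corollary \ref{cor:gap}.

We now outline the proof. Let $p$ be a prime or $\infty$, put $\C_\infty=\C$, and write $\log^+=\log\max\{1,\cdot\}$. The height of an element $x$ of a number field $K$ is
\[
h(x)=\frac1{[K:\Q]}\sum_{p\le\infty}\ \sum_{\sigma\colon K\to\C_p}\log^+|\sigma(x)|_p .
\]
We measure the proximity of $x,y\in\C_p$ by
\[
\lambda_p(x,y)=\log^+\frac{\max\{1,|x|_p,|y|_p\}}{|x-y|_p}.
\]
If $j-\alpha$ is an $S$--unit, then $h(j)$ and $h(\alpha)$ are at most the sum over $p\in S\cup\{\infty\}$ of the Galois averages of $\lambda_p(j,\alpha)$. As in \cite{Hab,BHK,Sch1}, this is played against the lower bounds
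\begin{equation}\label{eq:lower}
h(j)\ge\frac{3}{\sqrt5}\log|\Delta|-9.79,\qquad
h(j)\ge\frac{\pi|\Delta|^{1/2}-0.01}{\cm(\Delta)}\quad\text{if }|\Delta|\ge16 .
\end{equation}
These are Propositions 4.3 and 4.1 of \cite{BHK}. The first rests on work of Colmez and of Nakkajima--Taguchi.

To bound the averages we must count the conjugates of $j$ near $\alpha$, which is done in Section \ref{sec:count}. We must also know that no single conjugate is extremely close to $\alpha$. In Section \ref{sec:approx} we prove
\begin{equation}\label{eq:approx}
\lambda_p(j,\alpha)\ll (h(\alpha)+\log|\Delta|)^\kappa
\end{equation}
for $\alpha\ne j$ in a fixed number field, with an absolute exponent $\kappa$. For $p=\infty$ this follows from David's bound for elliptic logarithms \cite{Dav}. For finite $p$ it is Conjecture 1.3 of \cite{HMR} with a power of the logarithm in place of the logarithm. The proof uses an interpolation determinant in the sense of Laurent \cite{Lau}. As in Heath-Brown's method \cite{HB}, its divisibility by $p$ comes from a count of dimensions. Here the count takes place along a curve of small degree, which a supersingular reduction provides in a power of the elliptic curve.

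These estimates bound $\Delta$ as long as $h(\alpha)\le|\Delta|^\eta$ for a small $\eta>0$. In case (i) we show that the hypothesis itself forces
\[
h(\alpha)\ll\log|\Delta| .
\]
The usual bounds for unit equations are of no use for this, since they grow exponentially with $\cm(\Delta)$. Instead we use Weber's theorem that $j=z^3$ for some $z\in\Q(j)$. Write $\alpha=\xi^3$, let $\zeta$ be a primitive cube root of unity, and let $G$ be the minimal polynomial of $z$. Then $G(\zeta\xi)/G(\xi)$ is an $S$--unit in a field that depends on neither $j$ nor $\alpha$. It is close to $1$ at any place where $\xi$ is small, so Baker's method applies with a bounded number of logarithms.

In case (ii) the degree of $\alpha$ is unbounded. There we use the symmetry of the modular polynomial to move the isogeny from $\alpha$ to $j$.

All implied constants in this paper are effectively computable. We have not made them explicit.

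\section{Bounding points in small discs}\label{sec:count}

In this section and the next we fix $p\le\infty$, an embedding $\bar\Q\subseteq\C_p$ and a number field $k$. Implied constants may depend on $p$ and $k$.

We start with $p=\infty$. Let $\F$ be the standard fundamental domain, and let $j(\cdot)$ also denote the modular function. For $x\in\C$ and $y=j(\xi)$ with $\xi\in\F$, let $\rho(x,y)$ be the minimum of $1/4$ and of the distances $|\tau-\xi|$ with $j(\tau)=x$.

\begin{lem}\label{lem:complex}
With absolute implied constants we have
\[
-\log\rho(x,y)-O(1)\le\lambda_\infty(x,y)\le-3\log\rho(x,y)+O(1).
\]
\end{lem}

\begin{proof}
The $q$--expansion gives $|j'(\tau)|\ll\max\{1,|y|\}$ for $|\tau-\xi|\le1/4$, which proves the first inequality. It also shows that $\tau\mapsto\frac{i}{2\pi}\log j(\tau)$ is bi-Lipschitz modulo $\Z$ where $\im\tau$ is large. This proves the second inequality for large $\im\xi$.

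The rest of $\F$ is relatively compact, so it suffices to consider $\xi$ near a given point $\xi_0$ and $x$ near $j(\xi_0)$. Let $w\le3$ be the order of the stabilizer of $\xi_0$ in $\mathrm{PSL}_2(\Z)$ and put $v(\tau)=(\tau-\xi_0)/(\tau-\bar\xi_0)$. Near $\xi_0$ the function $j$ is a biholomorphic function of $v^w$. Hence $|j(\tau)-j(\xi)|\gg\prod_{\zeta^w=1}|\zeta v(\tau)-v(\xi)|\gg\rho(x,y)^3$ if $j(\tau)=x$.
\end{proof}

Now let $p$ be finite. If $|\alpha|_p>1$, then $\lambda_p(j,\alpha)=0$ for every singular modulus $j$. So let $\alpha\in\bar\Q$ satisfy $|\alpha|_p\le1$. We choose a curve with invariant $\alpha$ of the form
\[
E\colon y^2=x(x-1)(x-a)\ \text{ if }p\ne2,\qquad E\colon y^2+axy+y=x^3\ \text{ if }p=2 .
\]
Then $[\Q(a):\Q(\alpha)]\le12$ and $h(a)\ll1+h(\alpha)$, and the equation is integral with good reduction \cite[VII.5.5 and Appendix A]{Sil}. Let $\omega$ be its invariant differential.

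Given $\Delta$, let $\OO$ be the ring of integers in the completed maximal unramified extension of $\Q_p(a,\sqrt\Delta)$. Let $\varpi$ be a uniformizer and $e\le24[\Q(\alpha):\Q]$ the ramification index. We write $\bar E$ for the reduction of $E$ and put
\[
R=\End(\bar E),\qquad R_n=\End(E\bmod p^n)\subseteq R .
\]
We need three facts about deformations. In the first two, $\OO'$ is the ring of integers in a finite extension of the fraction field of $\OO$, with uniformizer $\varpi'$.

\begin{enumerate}[label=(D\arabic*)]
\item If $E'$ is an elliptic curve over $\OO'$, then $\ord_{\varpi'}(j(E')-\alpha)$ is half the sum over $i\ge1$ of the number of isomorphisms between $E$ and $E'$ modulo $\varpi'^i$ \cite[Proposition 2.3]{GZ}. Each of these numbers is at most $24$.
\item Let $n\ge2$. The lifts of $E\bmod p^n$ to $\OO'$ correspond bijectively to the direct summands of rank one of $H^1_{\mathrm{dR}}(E/\OO')$ that are congruent to $\OO'\omega$ modulo $p^n$. The ring $R_n$ acts on $H^1_{\mathrm{dR}}(E/\OO')$, and an endomorphism extends to a lift if and only if it preserves the corresponding line. This is the theorem of Serre--Tate and Grothendieck--Messing \cite[Chapter V]{Mes}.
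\item We have $p^{n^2e}R\subseteq R_n$ \cite[Lemma 1.1.3]{Kat}.
\end{enumerate}

\begin{lem}\label{lem:deform}
Let $n\ge2$.
\begin{enumerate}
\item If $\phi,\phi'\in R_n$ do not commute, then $p^n\le4\deg\phi\deg\phi'$.
\item Let $j\in\ZZ(\Delta)$ satisfy $|j-\alpha|_p\le p^{-12n}$. Then $E\bmod p^n$ has a lift $E'$ with invariant $j$. There is a $\phi\in R_n$ that extends to $E'$ and satisfies $\phi^2=\Delta$ and $\phi^*\omega=\sqrt\Delta\,\omega$.
\item An element $\phi\in R_n$ with $\phi^2=\Delta$ extends to at most two lifts of $E\bmod p^n$. If it extends to two, then $p^{2n}\le4|\Delta|$.
\item In the situation of (ii), every $b\in R\cap\Q(\phi)$ with $b\notin\Z$ satisfies $|\Delta|\le4p^{8e}\deg b$.
\end{enumerate}
\end{lem}

\begin{proof}
The commutator $c=\phi\phi'-\phi'\phi$ has trace zero, so $c^2=-\deg c\ne0$. It annihilates $\omega$ modulo $p^n$. Thus $p^n$ divides $\deg c\le4\deg\phi\deg\phi'$, which is (i).

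For (ii) take a curve $E'$ over some $\OO'$ with invariant $j$ and with all its endomorphisms defined. By (D1) it is isomorphic to $E$ modulo $p^n$. The endomorphism of $E'$ that acts on differentials by $\sqrt\Delta$ gives an endomorphism $\phi$ of $E$ over $\OO'/p^n$. The ring $(\OO'\otimes_\OO\OO')/p^n$ is local artinian with residue field $\bar{\mathbb F}_p$. By rigidity the two pull-backs of $\phi$ to this ring agree, so $\phi$ descends to $\OO/p^n$.

In (iii), $\phi$ acts on $H^1_{\mathrm{dR}}$ with square $\Delta$ and determinant $-\Delta$, hence with the two eigenvalues $\pm\sqrt\Delta$. So it preserves two lines. If both correspond to lifts, then they agree modulo $p^n$ and $p^n$ divides $2\sqrt\Delta$.

For (iv) we regard $E'$ as a lift of $E\bmod p^2$. By (D3) we have $p^{4e}b\in R_2$. This element preserves the line of $E'$ because $\phi$ does. So it lies in $\End(E')\setminus\Z$ and has degree at least $|\Delta|/4$.
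\end{proof}

The next lemma separates singular moduli from each other. Estimates of this kind go back to \cite{GZ}; compare \cite{Cam} and \cite[Theorem C]{HMR}.

\begin{lem}\label{lem:sep}
Let $p\le\infty$. Distinct singular moduli $j,j'$ of discriminants $\Delta,\Delta'$ satisfy
$\lambda_p(j,j')\ll\log|\Delta\Delta'|$, with a constant that depends only on $p$.
\end{lem}

\begin{proof}
Let $p=\infty$. Consider distinct points $(-b+\sqrt\Delta)/2a$ and $(-b'+\sqrt{\Delta'})/2a'$ with imaginary parts at least $1/2$, so that $a^2\le|\Delta|$ and $a'^2\le|\Delta'|$. Either their real parts differ by at least $1/(2aa')$, or the squares of their imaginary parts differ by at least $1/(2aa')^2$. So their distance is $\gg|\Delta\Delta'|^{-2}$, and Lemma \ref{lem:complex} applies.

Let $p$ be finite and $|j-j'|_p\le p^{-12n}$ with $n\ge2$. We take $\alpha=j'$ in Lemma \ref{lem:deform} and obtain $\phi\in R_n$. By the same descent, the endomorphism $\sqrt{\Delta'}$ of $E$ gives $\phi'\in R_n$. If the two do not commute, then $p^n\le4|\Delta\Delta'|$. Otherwise $\phi\in\Q\phi'$. Then $\phi$ extends to both $E$ and $E'$ by (D2), and $p^{2n}\le4|\Delta|$.
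\end{proof}

We can now count the conjugates in a disc. For finite $p$ this is a quantitative form of the dispersion proved in \cite{HMR}. The successive minima of the rings $R_n$ were used in a similar way by Charles \cite{Cha}.

\begin{prop}\label{prop:count}
Let $p\le\infty$, $\alpha\in\bar\Q$, $t\ge0$ and $\varepsilon>0$. Then
\[
\#\{j\in\ZZ(\Delta);\ \lambda_p(j,\alpha)>t\}\ll|\Delta|^\varepsilon\bigl(|\Delta|^{1/2}\exp(-t/48)+1\bigr),
\]
with a constant that depends only on $p$ and $\varepsilon$.
\end{prop}

\begin{proof}
Since $\cm(\Delta)\ll|\Delta|^{1/2+\varepsilon}$, we may assume that $t$ and $|\Delta|$ are large.

Let $p=\infty$ and $\alpha=j(\xi)$ with $\xi\in\F$. By Lemma \ref{lem:complex} the moduli in question are of the form $j(\tau)$ with $|\tau-\xi|\ll\exp(-t/3)$. This disc meets boundedly many translates of $\F$. So the equivalent points in $\F$ lie in boundedly many discs of radius $\rho\ll\exp(-t/3)$ with centres in $\F$. By \cite[Corollary 2.2]{Sch1} each of them contains $\ll|\Delta|^\varepsilon(|\Delta|^{1/2}\rho+1)$ points of $\F$ of discriminant $\Delta$.

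Let $p$ be finite, $|\alpha|_p\le1$ and $n=\lfloor t/(12\log p)\rfloor\ge2$. By Lemma \ref{lem:deform} (ii) and (iii) it suffices to count the $\phi\in R_n$ with $\phi^2=\Delta$. If $R$ is commutative there are at most two. Otherwise the elements of trace zero in $R_n$ form a lattice of rank three with norm $\sqrt{\deg}$. Let $\mu_1\le\mu_2\le\mu_3$ be its successive minima. Independent elements of trace zero do not commute, so $\mu_2\gg p^{n/4}$ by Lemma \ref{lem:deform} (i).

If $\mu_2>|\Delta|^{1/2}$, there are again at most two solutions. If not, take a Minkowski reduced basis $v_1,v_2,v_3$. The third coordinate of $\phi$ takes $\ll1+|\Delta|^{1/2}/\mu_3$ values. Fix one solution $\phi_0$. The solutions with the same third coordinate are the $\phi_0+xv_1+yv_2$ of degree $\deg\phi_0$. This condition defines an ellipse with integer coefficients of size $\ll|\Delta|$. Completing squares turns it into $U^2+dV^2=m$ with integers $d\ge1$ and $m\ll|\Delta|^{O(1)}$. By the divisor bound this has $\ll|\Delta|^\varepsilon$ solutions.
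\end{proof}

\section{Approximation by singular moduli}\label{sec:approx}

This section is devoted to the proof of \eqref{eq:approx}.

\begin{prop}\label{prop:approx}
There is an absolute constant $\kappa$ such that
\[
\lambda_p(j,\alpha)\ll\HH^\kappa,\qquad\text{where }\HH=h(\alpha)+\log|\Delta|,
\]
for all $\alpha\in k$ and all singular moduli $j\ne\alpha$ of discriminant $\Delta$.
\end{prop}

If $\alpha$ is a singular modulus, this follows from Lemma \ref{lem:sep} and \eqref{eq:lower}. For the rest of the section we assume that it is not.

\begin{proof}[Proof for $p=\infty$]
Choose a curve $y^2=4x^3-g_2x-g_3$ over $k$ with invariant $\alpha$ and $h(g_2),h(g_3)\ll\HH$. Let $\omega_1,\omega_2$ be a basis of its periods with $\xi=\omega_2/\omega_1\in\F$. Then $|\xi|\ll1+\log^+|\alpha|\ll\HH$. The modular discriminant is bounded on $\F$, so $|\omega_1^{12}(g_2^3-27g_3^2)|\ll1$ and $\log^+|\omega_1|\ll\HH$.

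Let $\tau$ satisfy $j(\tau)=j$ and $|\tau-\xi|\le1/4$. Then $\tau\ne\xi$ is quadratic with $h(\tau)\ll\log|\Delta|$. We apply Th\'eor\`eme 2.1 of \cite{Dav} to the two periods, as in \cite[Lemma 3.11]{Sch1}. Over a field of bounded degree it gives
\[
-\log|\tau\omega_1-\omega_2|\le c\,(1+\log B)(1+\log\log B+h_E)^3\log V_1\log V_2 .
\]
Here $\log B$ bounds the height of the coefficients, $h_E$ is the height of the curve, and $\log V_i$ bounds both $h_E$ and a multiple of $|\omega_i/\omega_1|^2/\im\xi$. All of these can be taken $\ll\HH$. So $-\log|\tau-\xi|\ll\HH^6$, and we conclude by Lemma \ref{lem:complex}.
\end{proof}

From now on $p$ is finite. Assume $|j-\alpha|_p\le p^{-12n}$ with $n\ge2$, and let $E$, $\OO$, $R$ and $\phi$ be as in Lemma \ref{lem:deform}. We have $e\ll1$, and we want to bound $n$.

Let $g\in\{2,3,4\}$ and $X\ge\HH$. We say that $\phi$ has \emph{type $(g,X)$} if it lies in the $\Q$--span of linearly independent elements $b_0=1,b_1,\dots,b_{g-1}$ of $R$ of degree at most $X$. Suppose this holds with $g\ge3$. By Cramer's rule
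\begin{equation}\label{eq:relation}
m\phi=m_0b_0+\dots+m_{g-1}b_{g-1}
\end{equation}
with integers $m\ge1$ and $m_i$ of height $\ll X$. One of $m_1,\dots,m_{g-1}$ is nonzero because $\phi\notin\Q$. Put $\beta=m_0-m\sqrt\Delta$ and $A=E^g$. We consider the hyperplane
\[
W\colon\quad\beta z_0+m_1z_1+\dots+m_{g-1}z_{g-1}=0
\]
in $\Lie A$, parametrized by $w=(w_1,\dots,w_{g-1})$ through
\[
z_0(w)=-m_1w_1-\dots-m_{g-1}w_{g-1},\qquad z_i(w)=\beta w_i\quad(i\ge1).
\]

Let $t=-x/y$ be the parameter of the formal group of $E$. Its exponential $\exp_E$ and logarithm $\log_E$ are mutually inverse isometries of $p^2\OO[[w]]$. Let $D$ be a positive integer. For $\mathbf d\in\{0,\dots,D-1\}^g$ we define
\[
F_{\mathbf d}(w)=\prod_{i=0}^{g-1}\exp_E\bigl(p^2z_i(w)\bigr)^{d_i}\in\OO[[w]] .
\]
We will estimate a minor of the matrix of Taylor coefficients of these $D^g$ series in two ways. The first estimate does not use that $j$ is close to $\alpha$.

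\begin{lem}\label{lem:minor}
Either $\phi$ has type $(g-1,X')$ with $X'\ll XD^4$, or the matrix of coefficients of the $F_{\mathbf d}$ has a minor $\Theta$ of size $D^g$ with
\[
\ord_\varpi\Theta\ll D^g\,D^{g/(g-1)}(X+\log D).
\]
\end{lem}

\begin{proof}
Let $L$ be the line bundle $\OO(1,\dots,1)$ on $A\subseteq(\mathbb P^2)^g$. Near the origin we trivialize it by the product of the second projective coordinates. The monomials $t_0^{d_0}\cdots t_{g-1}^{d_{g-1}}$ then become linearly independent global sections of $L^D$.

We use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi} in the following form. If a nonzero section of $L^D$ over $\bar\Q$ vanishes at the origin along $W$ to order at least $gT+1$, then there is an abelian subvariety $B\ne A$ with
\begin{equation}\label{eq:zero}
T^{\dim W/(W\cap\Lie B)}\,D^{\dim B}\deg_LB\le c_0D^g,
\end{equation}
where $c_0\ge1$ is absolute. Take $T=\lceil2c_0D^{g/(g-1)}\rceil$.

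Suppose first that such a section exists. Then \eqref{eq:zero} rules out $B=0$. It also rules out $\Lie B\not\subseteq W$, since the exponent of $T$ would be $g-\dim B$. So $0\ne\Lie B\subseteq W$ and $\deg_LB\ll D^4$. As $E$ has no complex multiplication, $B=E\otimes U$ for a primitive lattice $U\subseteq\Z^g$, and $\deg_LB$ is at least the square of the covolume of $U$. By Minkowski's theorem $U$ contains a vector $u\ne0$ with $|u|\ll D^2$. Since $u\in W$ and $\beta\notin\Q$, we have $u_0=0$ and $\sum_{i\ge1}m_iu_i=0$. We may assume $u_{g-1}\ne0$. Then
\[
u_{g-1}\sum_{i=1}^{g-1}m_ib_i=\sum_{i=1}^{g-2}m_i(u_{g-1}b_i-u_ib_{g-1}).
\]
The elements in parentheses have degree $\ll XD^4$. So we are in the first case of the lemma.

If there is no such section, then the coefficients of order at most $gT$ contain a minor $\Theta\ne0$ of size $D^g$. To bound its height put $s=-1/y$. The equation of $E$ reads $s=P(t,s)$ with a cubic polynomial $P$ whose coefficients are linear in $a$. The invariant derivation $\partial$ satisfies $\partial t=1-P_s$ and $\partial s=P_t$. The derivation $\partial/\partial w_i$ acts as $p^2(\beta\partial_i-m_i\partial_0)$, where $\partial_i$ belongs to the $i$th factor. By induction, a derivative of $F_{\mathbf d}$ of order at most $gT$ at $w=0$ is a polynomial over $\Z$ in $a,\beta,m_1,\dots,m_{g-1}$. It has degree $\ll T$, and the logarithm of its length is $\ll T\log T$. The Taylor coefficients are these derivatives divided by integers of size at most $(gT)!$. Hence $h(\Theta)\ll D^gT(X+\log T)$. The number $\Theta$ has bounded degree, so Liouville's inequality gives the claim.
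\end{proof}

The second estimate says that the $F_{\mathbf d}$ satisfy many congruences.

\begin{lem}\label{lem:length}
For $1\le r\le n$, the $\OO$--module generated by the $F_{\mathbf d}$ in $(\OO/\varpi^r)[[w]]$ has length at most $c_1X^2Dr^{g-1}$, where $1\le c_1\ll1$.
\end{lem}

\begin{proof}
We regard $A$ as a scheme over $\OO$. Since $b_0=1$, the map $(b_0,\dots,b_{g-1})$ embeds $\bar E$ in the special fibre of $A$. Let $Y$ be the image and $\I\subseteq\OO_A$ its ideal sheaf, so that $\varpi\in\I$. Both $A$ and $Y$ are regular. Therefore $\I/\I^2$ is locally free of rank $g$ on $Y$, and $\I^i/\I^{i+1}=\Sym^i(\I/\I^2)$.

The class of $\varpi$ spans a trivial subbundle of $\I/\I^2$. The quotient is the conormal bundle of an abelian subvariety of $\bar E^g$, which is also trivial. So $\I^i/\I^{i+1}$ is a successive extension of at most $(i+1)^{g-1}$ trivial line bundles. The degree of $L^D$ on $Y$ is $3D\sum_i\deg b_i\le12XD$. Hence
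\begin{equation}\label{eq:graded}
\dim H^0(Y,L^D\otimes\I^i/\I^{i+1})\le12XDr^{g-1}\qquad\text{for }0\le i<r .
\end{equation}
In particular $M=H^0(A,L^D\otimes\OO_A/\I^r)$ has finite length.

The completed local ring of $A$ at the origin of the special fibre is $\OO[[t_0,\dots,t_{g-1}]]$. The substitution $t_i=\exp_E(p^2z_i(w))$ sends its maximal ideal $\mathfrak m$ into $\varpi\OO[[w]]$. So it sends $\I^r$ into $\varpi^r\OO[[w]]$, and it defines an $\OO$--linear map
\[
\theta\colon M\to(\OO/\varpi^r)[[w]]
\]
whose image contains the $F_{\mathbf d}$.

Now we use $\phi$. Over $\OO/p^n$ we have the homomorphism
\[
\Psi\colon A\to E,\qquad\Psi(x_0,\dots,x_{g-1})=m_0x_0+\dots+m_{g-1}x_{g-1}-m\phi(x_0).
\]
It vanishes on $Y$ by \eqref{eq:relation}. As $r\le n$, the pull-back $f=\Psi^*t$ is a global section of $\OO_A/\I^r$.

We claim that the substitution sends $f$ to $0$. Lift the power series of $\phi$ to some $\tilde\phi\in t\OO[[t]]$. The relation $\phi^*\omega=\sqrt\Delta\,\omega$ says that the derivative of $\log_E\tilde\phi(t)-\sqrt\Delta\log_Et$ lies in $p^n\OO[[t]]$. So this series has the form $p^n\sum_{i\ge1}\gamma_it^i/i$ with $\gamma_i\in\OO$. It follows that
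\[
\tilde\phi(\exp_Ez)\equiv\exp_E(\sqrt\Delta\,z)\bmod p^n\qquad\text{for }z\in p^2\OO[[w]] .
\]
Therefore $f$ is sent to $\exp_E\bigl(p^2(\beta z_0(w)+\sum_{i\ge1}m_iz_i(w))\bigr)=0$, as claimed. Thus $\theta$ factors through $M/fM$. This module has the same length as the kernel $M[f]$ of multiplication by $f$.

Choose $i\ge1$ with $m_i\ne0$ and put $\nu=1+\ord_\varpi m_i\ll X$. If $r\le\nu$, then \eqref{eq:graded} bounds the length of $M$ by $12\nu XDr^{g-1}$. Let $r>\nu$. The coefficient of $t_i$ in the series of $\Psi$ is $m_i$, so $f\notin\mathfrak m^{\nu+1}$. Hence $f$ has a nonzero initial form in $\I^l/\I^{l+1}$ for some $l\le\nu$. In the symmetric algebra of a vector bundle on an integral curve, a product of nonzero sections is nonzero. So $M[f]\subseteq H^0(A,L^D\otimes\I^{r-\nu}/\I^r)$. By \eqref{eq:graded} its length is again at most $12\nu XDr^{g-1}$.
\end{proof}

\begin{cor}\label{cor:descent}
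If $\phi$ has type $(g,X)$ with $g\ge3$, then either $n\ll X^{38}$, or $\phi$ has type $(g-1,X')$ with $X'\ll X^{77}$.
\end{cor}

\begin{proof}
Let $c$ be a large constant and put
\[
D=\lceil cX^{19}\rceil,\qquad r=\bigl\lfloor D^{(g-1)/(g-2)}/(2c_1X^2)\bigr\rfloor\ge1 .
\]
If $r>n$, then $n\le D^2\ll X^{38}$. So assume $r\le n$. It suffices to exclude the second case of Lemma \ref{lem:minor}.

Let $\varpi^{e_1},\varpi^{e_2},\dots$ be the elementary divisors of the square matrix with determinant $\Theta$. Its image modulo $\varpi^r$ has length $\sum_i\max\{0,r-e_i\}\ge rD^g-\ord_\varpi\Theta$. This image is a quotient of the module in Lemma \ref{lem:length}. Hence
\[
\ord_\varpi\Theta\ge rD^g-c_1X^2Dr^{g-1}\ge\tfrac12rD^g .
\]
We have $\frac{g-1}{g-2}-\frac g{g-1}\ge\frac16$ for $g=3,4$. Comparison with Lemma \ref{lem:minor} gives $D^{1/6}\ll X^2(X+\log D)$, with a constant independent of $c$. This is false when $c$ is large.
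\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx} for finite $p$]
Let $n=\lfloor\lambda_p(j,\alpha)/(12\log p)\rfloor$, which we may assume to be at least $2$. The invariant of $\bar E$ lies in the residue field of $k$. So $R$ is a quadratic or quaternion order of bounded discriminant, and $\phi$ has type $(2,X)$ or $(4,X)$ with $X\ll\HH$.

We apply Corollary \ref{cor:descent} at most twice. Either $n\ll\HH^{O(1)}$, or $\phi$ has type $(2,X)$ with $X\ll\HH^{O(1)}$; the exponents are absolute. In the second case $b_1\in\Q(\phi)$, so Lemma \ref{lem:deform} (iv) gives $|\Delta|\ll X$. The degree and the height of $j$ are both $\ll|\Delta|$. Liouville's inequality for $j-\alpha$ now yields $\lambda_p(j,\alpha)\ll X^2$.
\end{proof}

\section{Height bounds}

Write $S_\infty=S\cup\{\infty\}$ and $s=\#S_\infty$. Let $h_\Delta$ be the common height of the elements of $\ZZ(\Delta)$.

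\begin{lem}\label{lem:product}
Let $j$ be a singular modulus and assume that $j-\alpha$ is an $S$--unit. For any number field $K$ containing $j$ and $\alpha$ we have
\[
\max\{h(j),h(\alpha)\}\le\frac1{[K:\Q]}\sum_{p\in S_\infty}\ \sum_{\sigma\colon K\to\C_p}\lambda_p(\sigma j,\sigma\alpha).
\]
\end{lem}

\begin{proof}
For $p\notin S_\infty$ we have $|\sigma j-\sigma\alpha|_p=1$ and $|\sigma j|_p\le1$, hence $|\sigma\alpha|_p\le1$. So only $S_\infty$ contributes to the two heights and to the product formula for $j-\alpha$. Subtracting the product formula gives the claim.
\end{proof}

The results of the last two sections bound the inner sums.

\begin{prop}\label{prop:average}
Let $0<\varepsilon\le1$ and $\eta=\varepsilon/(96(\kappa+2))$. Let $k\subseteq\C_p$ be a number field. If $|\Delta|$ exceeds an effective constant depending on $k$, $p$ and $\varepsilon$, then every $\alpha\in k$ with $h(\alpha)\le|\Delta|^\eta$ satisfies
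\[
\sum_{j\in\ZZ(\Delta),\,j\ne\alpha}\lambda_p(j,\alpha)\le\varepsilon\,\cm(\Delta)h_\Delta .
\]
\end{prop}

\begin{proof}
Put $t=\frac\varepsilon2\log|\Delta|$, so that $\exp(-t/48)=|\Delta|^{-(\kappa+2)\eta}$. The terms that are at most $t$ contribute at most $\cm(\Delta)t$. By Proposition \ref{prop:count} the number of other terms is $\ll|\Delta|^{1/2-(\kappa+1)\eta}$. By Proposition \ref{prop:approx} each of them is $\ll|\Delta|^{\kappa\eta}$. So the sum is at most
\[
\tfrac\varepsilon2\,\cm(\Delta)\log|\Delta|+O\bigl(|\Delta|^{1/2-\eta}\bigr).
\]
For large $|\Delta|$ the bounds \eqref{eq:lower} give $\log|\Delta|\le h_\Delta$ and $|\Delta|^{1/2}\le\cm(\Delta)h_\Delta$.
\end{proof}

\begin{cor}\label{cor:gap}
Let $k$ be a number field. There are effective constants $\eta>0$ and $\Delta_0$, depending only on $k$ and $S$, with the following property. If $\alpha\in k$ and $j\in\ZZ(\Delta)$ are such that $j-\alpha$ is an $S$--unit, then
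\[
|\Delta|\le\max\{\Delta_0,h(\alpha)^{1/\eta}\}.
\]
\end{cor}

\begin{proof}
Take $\varepsilon=1/(2s[k:\Q])$ in Proposition \ref{prop:average}. Suppose that $|\Delta|$ is large and $h(\alpha)\le|\Delta|^\eta$. An embedding of $K=k(j)$ is determined by its restriction to $k$ and the image of $j$, and $[K:\Q]\ge\cm(\Delta)$. So Lemma \ref{lem:product} gives $h_\Delta\le h_\Delta/2$, contrary to \eqref{eq:lower}.
\end{proof}

For multiplicative groups we now prove an inequality in the opposite direction.

\begin{prop}\label{prop:group}
Let $\A\subseteq\bar\Q^\times$ be a finitely generated group. Let $\alpha\in\A$ and $j\in\ZZ(\Delta)$ with $3\nmid\Delta$. If $j-\alpha$ is an $S$--unit, then $h(\alpha)\ll\log|\Delta|$, with a constant that depends only on $\A$ and $S$.
\end{prop}

\begin{proof}
We enlarge $S$ so that $\A$ consists of $S$--units. Let $k$ be the field generated by a primitive cube root of unity $\zeta$ and by cube roots of a set of generators of $\A$. Then $\alpha=\xi^3$ with an $S$--unit $\xi\in k$. Put $H=h(\xi)=h(\alpha)/3$. We may assume $H\ge c\log|\Delta|$ for a constant $c$ as large as we need.

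Since $3\nmid\Delta$, a theorem of Weber \cite[Theorem 12.2]{Cox} gives an algebraic integer $z\in\Q(j)$ with $z^3=j$. Let $G$ be its minimal polynomial over $k$ and let $m\le\cm(\Delta)$ be the degree of $G$. Distinct roots of $G$ have distinct cubes because $z\in\Q(j)$. The three factors of
\[
j-\alpha=(z-\xi)(z-\zeta\xi)(z-\zeta^2\xi)
\]
are integral outside $S$, so they are $S$--units. Taking norms shows that $G(\xi)$ and $G(\zeta\xi)$ are $S$--units of $k$.

We have $j\ne0$ because $\Delta\ne-3$. Apply Lemma \ref{lem:sep} to $0$ and the conjugates of $j$. It shows that
\begin{equation}\label{eq:roots}
|z'|_p\ge|\Delta|^{-c_2}
\end{equation}
for every $p\in S_\infty$ and every conjugate $z'\in\C_p$ of $z$, where $1\le c_2\ll1$.

Suppose first that $u=G(\zeta\xi)/G(\xi)$ is different from $1$. As $h(1/\xi)=H$, there are a $p\in S_\infty$ and an embedding $k\subseteq\C_p$ with $|\xi|_p\le\exp(-H/s)$. We have
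\[
u=\prod_{G(z')=0}\frac{1-\zeta\xi/z'}{1-\xi/z'} .
\]
There are $m\ll|\Delta|$ factors. By \eqref{eq:roots} and the assumption on $H$ we obtain
\[
\log|u-1|_p\le-H/(2s).
\]
The $S$--units of $k$ form a fixed finitely generated group. So the theory of linear forms in complex and $p$--adic logarithms gives
\[
\log|u-1|_p\ge-c_3\log(2+h(u))
\]
with an effective $c_3$ depending only on $k$ and $S$; see \cite[Theorem 4.2.1]{EG}. Moreover $h(u)\le2m(H+h(z)+\log2)\ll|\Delta|^2H$. Therefore $H\ll\log|\Delta|+\log H$, which gives $H\ll\log|\Delta|$.

It remains to treat the case $G(\zeta\xi)=G(\xi)$. By the product formula
\[
\frac1{[k:\Q]}\sum_{p\in S_\infty}\ \sum_{\sigma\colon k\to\C_p}\log\frac{\max\{1,|\sigma\xi|_p\}^m}{|\sigma(G(\xi))|_p}=mH .
\]
So there are a $p\in S_\infty$ and an embedding $k\subseteq\C_p$ for which the summand is at least $mH/s$. Hence $G$ has roots $z'$ and $z''$ in $\C_p$ such that both $|z'-\xi|_p$ and $|z''-\zeta\xi|_p$ are at most $\exp(-H/s)\max\{1,|\xi|_p\}$. If $|\xi|_p\ge1$, then $|z'|_p\ge|\xi|_p/2$. Together with \eqref{eq:roots} this shows $\max\{1,|\xi|_p\}\le|\Delta|^{c_2}|z'|_p$ in all cases. Thus
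\[
|z''/z'-\zeta|_p\le2|\Delta|^{c_2}\exp(-H/s)\le\exp(-H/(2s)).
\]
For large $c$ the right--hand side is less than $|1-\zeta|_p$, so $z'\ne z''$. Then $j'=z'^3$ and $j''=z''^3$ are distinct elements of $\ZZ(\Delta)$ with $|j''/j'-1|_p\ll\exp(-H/(2s))$. This means $\lambda_p(j',j'')\ge H/(2s)-O(1)$, and Lemma \ref{lem:sep} gives $H\ll\log|\Delta|$.
\end{proof}

We turn to isogeny classes. Fix an elliptic curve $E_0$ without complex multiplication over a number field $k$, and let $\alpha_0$ be its invariant. Implied constants may now depend on $E_0$ and $k$. For an invariant $y$, let $T_Ny$ be the list of invariants of the quotients of the corresponding curve by its cyclic subgroups of order $N$. It has $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$ members. The members of $T_N\alpha_0$ are distinct.

The height bound in the next lemma is a weak form of a theorem of Szpiro and Ullmo \cite{SU}. We include the argument to show that it is effective.

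\begin{lem}\label{lem:orbit}
For $\alpha\in T_N\alpha_0$ and $j\in\ZZ(\Delta)$ we have
\[
[k(j,\alpha):k]\gg\cm(\Delta)\psi(N)\qquad\text{and}\qquad h(\alpha)\ge\log N-O(1).
\]
\end{lem}

\begin{proof}
By Serre's theorem the Galois action on the torsion of $E_0$ has open image $U\subseteq\GL_2(\hat\Z)$. Lombardo \cite{Lom} bounded the index effectively. The closed commutator subgroup of an open subgroup of $\GL_2(\hat\Z)$ or $\SL_2(\hat\Z)$ is open in $\SL_2(\hat\Z)$. So the second derived group $U''$ has effectively bounded index in $\SL_2(\hat\Z)$.

The extension $k(j,\sqrt\Delta)/k$ is metabelian, so the image of the absolute Galois group of $k(j)$ contains $U''$. The group $\SL_2(\hat\Z)$ is transitive on the cyclic subgroups of order $N$. Hence $[k(j,\alpha):k(j)]\gg\psi(N)$. Since $[k(j):k]\gg\cm(\Delta)$, the first claim follows.

Let $h_F$ be the stable Faltings height. For $C\subseteq E_0$ cyclic of order $N$, the number
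\[
h_F(E_0)+\tfrac12\log N-h_F(E_0/C)
\]
is nonnegative by Faltings' isogeny lemma. By Autissier \cite{Aut} its mean over all $C$ is
\[
\sum_{\ell^r\|N}\frac{\ell^r-1}{(\ell^2-1)\ell^{r-1}}\log\ell\ll\log\log(3N).
\]
The number is constant on Galois orbits, and each orbit has $\gg\psi(N)$ elements. So it is $\ll\log\log(3N)$ for every $C$. We conclude with the inequality $12h_F(E)\le h(j(E))+O(1)$ from \cite{Sil2}.
\end{proof}

\begin{lem}\label{lem:hecke}
Let $k\subseteq\C_p$ and let $j\in\C_p$ be a singular modulus. Then
\[
\sum_{x\in T_N\alpha_0}\lambda_p(j,x)\ll\psi(N)+\sum_{j'\in T_Nj}\lambda_p(j',\alpha_0).
\]
\end{lem}

\begin{proof}
Let $p$ be finite. If $|\alpha_0|_p>1$, then $|x|_p>1$ for all $x\in T_N\alpha_0$ and the left--hand side vanishes. Otherwise all numbers involved are integral. The symmetry of the modular polynomial gives $\prod_x(j-x)=\pm\prod_{j'}(\alpha_0-j')$, so the two sums are equal.

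Let $p=\infty$, $j=j(\tau)$ and $\alpha_0=j(\xi)$ with $\xi\in\F$. Let $d$ be the hyperbolic distance and put
\[
\Sigma=\sum_M\log^+\frac1{d(\tau,M\xi)}=\sum_M\log^+\frac1{d(M\tau,\xi)} .
\]
Here $M$ runs over the primitive integer matrices of determinant $N$, and the two sums are exchanged by taking adjugates. The $\psi(N)$ cosets $\SL_2(\Z)M$ correspond to the members $x$ of $T_N\alpha_0$ in the first sum, and to the members $j'$ of $T_Nj$ in the second.

By Lemma \ref{lem:complex} the first expression gives $\sum_x\lambda_\infty(j,x)\le3\Sigma+O(\psi(N))$. In the second, the number of nonzero terms in a coset is at most the number of $\gamma\in\SL_2(\Z)$ with $d(\gamma\xi,\xi)\le2$, which depends only on $\alpha_0$. By Lemma \ref{lem:complex} each of these terms is at most $\lambda_\infty(j',\alpha_0)+O(1)$.
\end{proof}

\section{Proof of the main theorem}

Let $\alpha\in\A$ and $j\in\ZZ(\Delta)$, and assume that $j-\alpha$ is an $S$--unit. Implied constants now depend only on $\A$ and $S$.

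In case (i) the group $\A$ lies in a number field. Proposition \ref{prop:group} and Corollary \ref{cor:gap} give
\[
h(\alpha)\ll\log|\Delta|\qquad\text{and}\qquad|\Delta|\le\max\{\Delta_0,h(\alpha)^{1/\eta}\}.
\]
Together they bound $|\Delta|$ and $h(\alpha)$.

In case (ii) we keep the notation $E_0$, $k$ and $\alpha_0$. Then $\alpha\in T_N\alpha_0$ for some $N$. Let $0<\varepsilon\le1$, let $p\in S_\infty$, and let $\sigma\colon k\to\C_p$ be an embedding. There is an effective constant $c(\varepsilon)$ such that
\begin{equation}\label{eq:all}
\sum_{j'\in\ZZ(\Delta')}\lambda_p(j',\sigma\alpha_0)\le\cm(\Delta')\bigl(\varepsilon h_{\Delta'}+c(\varepsilon)\bigr)
\end{equation}
for every discriminant $\Delta'$. This is Proposition \ref{prop:average} for large $|\Delta'|$, and it follows from Proposition \ref{prop:approx} for the others.

The union of the lists $T_Nj_1$ for $j_1\in\ZZ(\Delta)$ has $\cm(\Delta)\psi(N)$ members and is stable under Galois conjugation. So it is a union of full orbits $\ZZ(\Delta')$, possibly with repetitions. The heights of the invariants of two $N$--isogenous curves differ by at most $12\log N+10$, by \cite[Theorem 1.1]{Paz}. Hence $h_{\Delta'}\le h_\Delta+12\log N+10$ for all these orbits. Lemma \ref{lem:hecke} and \eqref{eq:all} now give
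\[
\sum_{j_1\in\ZZ(\Delta)}\ \sum_{x\in T_N\sigma\alpha_0}\lambda_p(j_1,x)\ll\cm(\Delta)\psi(N)\bigl(\varepsilon(h_\Delta+\log N)+c(\varepsilon)+1\bigr),
\]
where the implied constant does not depend on $\varepsilon$.

An embedding of $K=k(j,\alpha)$ into $\C_p$ is determined by its restriction $\sigma$ to $k$, by the image of $j$ in $\ZZ(\Delta)$ and by the image of $\alpha$ in $T_N\sigma\alpha_0$. We insert the last estimate into Lemma \ref{lem:product} and use both parts of Lemma \ref{lem:orbit}. The result is
\[
h_\Delta+\log N\le h(j)+h(\alpha)+O(1)\le c_4\bigl(\varepsilon(h_\Delta+\log N)+c(\varepsilon)+1\bigr)
\]
with $c_4\ge1$ independent of $\varepsilon$. The choice $\varepsilon=1/(2c_4)$ bounds $h_\Delta$ and $N$. By \eqref{eq:lower} this bounds $|\Delta|$, and the bound for $N$ leaves an effectively computable finite set of possibilities for $\alpha$. This proves Theorem \ref{thm:main}.\qed

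\end{document}
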